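\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}^1}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\T}{\mathcal{T}}
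\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\n}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\Up}{\Upsilon}
\newcommand{\De}{\Delta}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\hg}{\hat g}

\title[Universal isomonodromic deformations]{Universal isomonodromic deformations of connections with singularities of arbitrary formal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bremer and Sage showed that the integrable deformations of a connection with regular strata are the leaves of a Pfaffian system, as long as the strata stay regular. We remove regularity from both the connection and the deformation. For any connected reductive group, any slopes and any ramification, a connection satisfying a nonresonance condition has a universal integrable deformation, whose base is a germ of an explicit vector space. It induces every integrable deformation, including those in which exponents coalesce or the slope jumps. The condition is automatic in the setting of Bremer and Sage and holds for almost every connection with given exponents. For singularities with a single level $r\ge1$, the classification fails whenever the condition does.
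\end{abstract}
\maketitle

\section{Introduction}
Many nonlinear special functions arise by deforming a linear differential equation while keeping its monodromy fixed. Schlesinger treated simple poles, and Jimbo, Miwa and Ueno \cite{JMU} treated irregular poles with regular semisimple leading term. In their setting, isomonodromy amounts to \emph{integrability}: the family is the restriction of a flat meromorphic connection on the total space (see \cite{Bo1}). Integrability makes sense for any family, and one would like to know all integrable families through a given connection.

For example, take constant matrices $B$ and $\xi$ and consider
\begin{equation}\label{kummer}
\n_t=d+\Bigl(B-\frac{t\xi}{z}\Bigr)\frac{dz}{z}.
\end{equation}
This family is integrable for $t\neq0$, since it is a pullback along $t/z$. At $t=0$ the irregular singularity disappears and the classical theory does not apply. We will see that the integrable deformations of $\n_0$ behave quite differently according to whether the eigenvalues of $B$ differ by rational numbers.

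Bremer and Sage \cite[Theorem 5.1]{BS} considered $\GL_n$-connections on $\proj$ that contain a regular stratum at each pole. They constructed an integrable Pfaffian system whose integral manifolds are the framed integrable deformations within this class. Other ramified singularities were treated by Bertola and Mo \cite{BM} and, in every genus, by Inaba \cite{In}. On the monodromy side, Boalch \cite{Bo2} allows any reductive group and any unramified irregular type, and twisted Stokes data appear in \cite{BY}. The deformations in these works are \emph{admissible}: the pole orders of the differences of the exponents do not change.

Nonadmissible deformations have been studied mainly for vector bundles in Poincar\'e rank one. There, Malgrange \cite{Ma} constructed a universal deformation when the leading coefficient is a regular matrix. Cotti, Dubrovin and Guzzetti \cite{CDG} and Sabbah \cite{Sa} treated a diagonal leading coefficient with coalescing eigenvalues. Cotti \cite{Co} proved that Sabbah's deformation is universal within a restricted class of deformations, and noted that versal deformations need not exist. Hertling \cite{He} classified the case of rank two. The classifications in \cite{Ma,Co,He} are up to holomorphic gauge transformations. Ours is up to meromorphic ones.

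We now describe the results. In Section~\ref{formal}, we attach two objects to a singular point of a $G$-connection, with $G$ connected reductive. The first is a vector space $\T^c$ of \emph{convergent times}. It is spanned by series $z^{-k}\xi$, where $\xi$ is a semisimple formal symmetry of the connection that is Gevrey of order $1/k$. The second is a finite list of monodromy operators $M_k$, which interpolate between the formal monodromy and the actual one. The connection is \emph{nonresonant} if, for each $k$, the vectors with finite orbit under $M_k$ form a nilpotent Lie algebra. For any given exponents, almost every connection is nonresonant.

Section~\ref{deform} constructs formal deformations, and Section~\ref{ideal} gives the isomonodromy equations and the main result, Theorem~\ref{main}. It states that the integrable deformations of a nonresonant connection over a polydisk $\De$ correspond bijectively to holomorphic germs $(\De,0)\to(\T^c,0)$. No admissibility, diagonalizability or formal decomposition is assumed of the deformation. The theorem holds on any family of pointed curves, and for regular strata it recovers the leaves of \cite{BS}. For singularities with a single level $r\ge 1$, it also shows that nonresonance is necessary.

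The proof is deferred to Sections~\ref{conv} and~\ref{turning}. The first decides which formal deformations converge. The Gevrey threshold found there is analogous to Domrin's criterion for soliton equations \cite{Do}. The second contains the main argument, which shows that a nonresonant deformation keeps a formal decomposition through a turning point. As in \cite{CDG}, we follow Stokes directions as the parameter circles the turning point.

Finally, Section~\ref{examples} shows that the two obvious stronger statements are false. A resonant connection may have no universal deformation, and no Pfaffian system on the space of all connections has exactly the integrable deformations as its integral manifolds. We do not classify the deformations of resonant connections, and we do not allow poles to collide.

\section{Formal Types}\label{formal}
Let $G\subset\GL_n(\C)$ be a connected reductive group whose Lie algebra $\fg$ has a Cartan subalgebra $\ft$ of diagonal matrices. Put $F=\C((z))$, $\fo=\C[[z]]$ and $\bar F=\bigcup_e\C((z^{1/e}))$. We write $\n=d+\al$ with $\al=A\,dz/z$, and $g\cdot\al=\Ad(g)\al-(dg)g^{-1}$.

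\subsection{Toral structures}
We use the Hukuhara--Turrittin--Levelt theorem in the form given in \cite{BV}. Let $K\supset\C$ be a field and $A\in\fg(K((z)))$. After a finite extension of $K$ and a ramification of $z$, there is $\hg\in G(K((z)))$ with
\begin{equation}\label{nf}
\hg\cdot\al=d_zQ+\Lambda\frac{dz}{z},\qquad Q=\sum_{k>0}Q_kz^{-k},\quad Q_k\in\ft(K).
\end{equation}
Here $\Lambda\in\fl(K)$, where the Levi subalgebra $\fl$ is the centralizer of $Q$, and $\ad\Lambda$ has no nonzero rational eigenvalue. (The theorem is usually stated over an algebraically closed field. A close rational approximation to $\hg$ is defined over a finite extension, and the rest of the reduction needs no further extension.)

The diagonal entries of $Q$ are the \emph{exponents}, and their degrees in $z^{-1}$ are the \emph{slopes}. The slopes in the adjoint representation are the \emph{adjoint slopes}. The decomposition of $K((z))^n$ according to the exponents is canonical. Adding a power series to the matrix $z\pd_zQ$ does not change the exponents. If $A=z^{-k}(\beta+O(z))$ with $k>0$, the coefficients of $z^{-k}$ in the exponents are the eigenvalues of $-\beta/k$.

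A series $\sum f_jz^j\in\bar F$ is \emph{$k$-Gevrey} if $|f_j|\le C^{j+1}\Gamma(1+j/k)$ for some $C$ and all $j\geq0$. These series form a differential field. Passing to the variable $z^{1/e}$ multiplies both $k$ and the slopes by $e$, so in proofs we may take $k$ to be an integer.

Fix a convergent connection $\n_0=d+\al_0$, and let $\fa\subset\fg(\bar F)$ be its Lie algebra of horizontal sections. The gauge transformation \eqref{nf} identifies $\fa$ with the centralizer of $\Lambda$ in $\fl$.

\begin{definition}
A \emph{toral structure} is a Galois-stable subspace $\fs\subset\fa$ of commuting semisimple elements. The \emph{canonical} one consists of the semisimple elements in the center of $\fa$. The space of \emph{times} is
\[
\T=\bigoplus_{k\in\mathbb{Q}_{>0}}\T_k,\qquad \T_k=z^{-k}\fs\cap\fg(F).
\]
The space of \emph{convergent times} is $\T^c=\bigoplus_k\{X\in\T_k\mid X\text{ is $k$-Gevrey}\}$.
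\end{definition}

Note that $\n_0X=-kX\,dz/z$ for $X\in\T_k$. If $\fa$ is nilpotent, the canonical toral structure contains every semisimple element of $\fa$.

\subsection{Gevrey series}
The next results are versions with a parameter $t$ of classical facts due to Sibuya and Ramis; see \cite{Ba,MR}. For an integer $k\ge1$ and $\ep>0$, let $\G$ be the Banach algebra of power series with finite norm
\[
\|f\|=\sum_j|f_j|\,\ep^j/(j!)^{1/k}.
\]
Here $|f_j|$ is a supremum over the parameter set. A uniformly $k$-Gevrey power series lies in $\G$ for small $\ep$. The operator $D=z^{k+1}\pd_z$ has norm at most $\ep^k$.

\begin{lemma}\label{split}
Let $\Sigma\subset\C^p$ be compact, and let $A=A^0+B$ be a matrix meromorphic near $\{0\}\times\Sigma$, with poles only on $z=0$. Suppose that $A^0$ is block diagonal, that $z^{k-1}B$ is holomorphic, and that $\ad A^0$ has inverse $z^kL$ on the off-diagonal blocks, with $L$ holomorphic. Then there is a unique off-diagonal series $U=O(z)$ such that $(1+U)^{-1}\cdot\al$ is block diagonal. Its coefficients are holomorphic in $t$, and it is $k$-Gevrey uniformly on $\Sigma$.
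\end{lemma}
\begin{proof}
The new matrix must be $A^0+(B+BU)^{\rm diag}$. With $B_1=z^kB$, the remaining condition is
\[
U=L\bigl(-DU-(B_1+B_1U)^{\rm off}+U(B_1+B_1U)^{\rm diag}\bigr).
\]
This determines the coefficients of $U$ recursively. As $\ep\to0$, the norms of $D$ and $B_1$ tend to zero while that of $L$ stays bounded. For small $\ep$, the right side is therefore a contraction of the unit ball.
\end{proof}

We will also use the following complement \cite[\S8.1]{Ba}. Suppose that $t$ is fixed and $A^0=z^{-k}\beta$ with $\beta$ constant. Then the horizontal projectors onto the blocks are $k$-summable in every direction $\theta$ such that
\begin{equation}\label{sumdir}
(\lambda-\mu)e^{-ik\theta}\notin\mathbb{R}\quad\text{for all eigenvalues $\lambda,\mu$ of $\beta$ in different blocks.}
\end{equation}
The sum is holomorphic, and asymptotic to the series, on a sector with bisector $\theta$ and opening greater than $\pi/k$. Summation is a homomorphism of differential algebras.

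\begin{corollary}\label{circle}
Let $\al(t)$ be a holomorphic family of convergent connections over a disk, and let $K$ be the fraction field of $\C\{t\}$. After ramifying $z$ and $t$, group the exponents over $K$ by their terms of degree at least $k$. The coefficients of the corresponding projectors are holomorphic on a common punctured disk, and the projectors are $k$-Gevrey uniformly on each small circle $|t|=\rho$.
\end{corollary}
\begin{proof}
A truncation of $\hg$ in $\GL_n$ gives $A=z\pd_zQ+B$, with $B$ holomorphic near $z=0$ for small $t\ne0$. Apply Lemma~\ref{split} with $A^0=z\pd_zQ$.
\end{proof}

\begin{lemma}\label{nilp}
Let $A=z^{-k}\tilde A$, where $\tilde A$ is a $\fg$-valued power series that is holomorphic in $t$ and uniformly $k$-Gevrey near $t=0$. The following hold near $t=0$.
\begin{enumerate}
\item If $A$ converges and $\tilde A(0,0)$ is nilpotent, then every uniformly $k$-Gevrey vector $y$, holomorphic in $t$, for which $z\pd_zy+Ay$ converges is itself convergent.
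\item If $\ad\tilde A(0,0)$ is nilpotent, there is a $G$-valued power series $g$, holomorphic in $t$ and uniformly $k$-Gevrey, such that $g\cdot\al$ converges.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\ep$ small enough for the given series. For $N\ge k$, let $J$ send $z^{j+k}$ to $z^j/j$ when $j\ge N$, and kill the lower monomials. Then $\|J\|\le2\ep^{-k}$. As $N\to\infty$, we have $\|J\circ z\|\to0$, and $Jf\to0$ for each $f\in\G$.

A nilpotent matrix has arbitrarily small norm in a suitable basis. In (1), we can therefore choose the basis, the neighborhood of $t=0$ and then $N$ so that $y\mapsto J(\tilde Ay)$ has norm at most $1/2$. Discard the polar part of $y$ and put $f=Dy+\tilde Ay$. Then
\[
y+J(\tilde Ay)=y_{<N}+Jf.
\]
For small $\rho$ and large $N$, the same operator is also a contraction for the norm $\sum|y_j|\rho^j$, because $J$ has norm at most $\rho^{-k}/N$ there. So the unique solution in $\G$ converges.

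In (2), we arrange in the same way that $y\mapsto J[y,\tilde A]$ has norm at most $1/2$. The matrix of $e^y\cdot\al$, multiplied by $z^k$, is $\tilde A+[y,\tilde A]-Dy+R(y)$, where $R$ is analytic on $\fg\otimes\G$ and vanishes to second order at $0$. It is a polynomial in $z$ if
\[
y=J\bigl(\tilde A+[y,\tilde A]+R(y)\bigr).
\]
For large $N$, the right side is a contraction of a small ball.
\end{proof}

\subsection{Resonance}\label{res}
For rational $k>0$, let $\fg_{<k}\subset\fg(\bar F)$ be the part of the adjoint connection of $\n_0$ with slopes less than $k$. It is a Levi subalgebra. By Lemma~\ref{split} and Lemma~\ref{nilp}(2), the latter for a general linear group, it has a $k$-Gevrey basis in which the connection converges. We call this convergent connection the \emph{$k$-model} of $\n_0$.

By Lemma~\ref{nilp}(1), a horizontal $k$-Gevrey map between convergent connections with slopes less than $k$ converges. Hence the model is unique, and the Lie bracket converges on it. Its multivalued horizontal sections form a Lie algebra with a monodromy automorphism $M_k$, defined up to taking powers. Let $\fn_k$ be the subalgebra of elements fixed by some positive power of $M_k$.

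\begin{definition}
Let $0\le r\le\infty$. We say that $\n_0$ is \emph{nonresonant up to level $r$} if $\fn_k$ is a nilpotent Lie algebra for all $0<k\le r$.
\end{definition}

The model changes only when $k$ crosses an adjoint slope, so this is a condition on finitely many operators. For $G=\GL_n$, a power of $M_k$ is conjugation by a block diagonal matrix. The condition holds if no two eigenvalues of one block, listed with multiplicity, have a root of unity as their ratio. We record three consequences of the definition.
\begin{enumerate}
\item[(a)] If $k$ exceeds every adjoint slope, $M_k$ is the ordinary local monodromy.
\item[(b)] If no adjoint slope lies in $(0,k)$, the model is regular singular, so its formal horizontal sections converge. Then $\fn_k=\fa$, and every element of $\fa$ is $k$-Gevrey. In particular, nonresonance up to a positive level makes $\fa$ nilpotent.
\item[(c)] Suppose that a $k$-Gevrey gauge transformation takes $\n_0$ to a convergent $H$-connection, for a Levi subgroup $H$. For $k'\le k$, the $k'$-model of the latter embeds in that of $\n_0$. So it inherits nonresonance up to level $k$.
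\end{enumerate}

Nonresonance is a generic condition. Let $w=z^{1/e}$ and $\zeta=e^{2\pi i/e}$. For suitable $e$, any $Q$ occurring in \eqref{nf} over $\C$ satisfies $Q(\zeta w)=\Ad(\sigma)Q(w)$ for some $\sigma\in G$ with $\sigma^e=1$. Let $\mathcal B$ be the space of $B\in\fg[w]$ with the same symmetry and with degree at most a fixed $N_0\ge0$. The connections $d+dQ+B\,dw/w$ descend to the $z$-disk after a gauge transformation by a cocharacter.

\begin{proposition}\label{generic}
For all $B\in\mathcal B$ outside a countable union of proper analytic subsets, $d+dQ+B\,dw/w$ is nonresonant up to level $\infty$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{split} and~\ref{nilp}, the models depend holomorphically on $B$, locally on $\mathcal B$. So the set $Z_{k,N}$ on which $M_k^N$ has the eigenvalue $1$ with multiplicity greater than the rank of $G$ is analytic. Some power of $M_k$ is inner, so outside all these sets each $\fn_k$ is a Cartan subalgebra.

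To see that $Z_{k,N}$ is proper, let $\fh$ be the centralizer of the terms of $Q$ of degree at least $k$. The fixed algebra $\fh^\sigma$ contains a regular semisimple element $B$ of $\fh$ \cite[Lemma 8.1]{Ka}. Scale $B$ so that no root of $\fh$ is rational on it. The $k$-model is then $d+\ad(dQ+B\,dw/w)$ on $\fh$. Its only other pole is a simple pole at $w=\infty$, so $M_k$ has the eigenvalues of $\exp(-2\pi i\ad B)$. Thus $B\notin Z_{k,N}$.
\end{proof}

\section{Integrable deformations}\label{deform}
Fix finitely many distinct points $x_i\in\proj$ with local coordinates $z_i$, and a further point $x_0$. Let $\n_0=d+\al_0$ be a meromorphic connection on the trivial $G$-bundle with poles among the $x_i$, and choose a toral structure $\fs_i$ at each $x_i$. From now on, $\T$ and $\T^c$ denote the direct sums of the local spaces. We drop the index $i$ when working at one pole. Let $\De\subset\C^p$ be a small polydisk about $0$ with coordinate $t$, and let $\fm\subset\C[[t]]$ be the maximal ideal.

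\begin{definition}
An \emph{integrable deformation} of $\n_0$ is a flat connection $d+\al+\Up$ on $\proj\times\De$, with poles of any order along the divisors $\{x_i\}\times\De$, such that $\al|_{t=0}=\al_0$. Here $\al$ is the $dz$ part and $\Up$ is the $dt$ part. Two deformations are \emph{equivalent} if they differ by a gauge transformation that is meromorphic along these divisors, holomorphic elsewhere, and equal to $1$ at $t=0$.
\end{definition}

The same definitions apply to a germ at one pole. The \emph{transport} of a deformation is the $G$-valued function $Y$, holomorphic off the poles, with $Y^{-1}d_\De Y=\Up$ and $Y|_{t=0}=1$. By flatness,
\[
\al+\Up=Y^{-1}\cdot\al_0,
\]
where the gauge action uses the full differential. Expanding in $t$, we view $Y$ as an element of $G(F[[t]])$ at each pole. We say that an element of $F[[t]]$ has \emph{bounded poles} if it lies in $S=\C[[t,z]][z^{-1}]$. We use the same notation after ramification.

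\begin{lemma}\label{bounded}\mbox{}
\begin{enumerate}
\item If $f\in F[[t]]$ has bounded poles on every line through $t=0$, then $f\in S$.
\item Let $f\in F[[t]]$ vanish at $t=0$ and involve only negative powers of $z$. If $e^f$ is a unit of $S$, then $f=0$.
\item A function holomorphic for $z\ne0$ whose expansion in $t$ lies in $S$ is meromorphic.
\end{enumerate}
\end{lemma}
\begin{proof}
The lines on which a given bound holds form a Zariski closed set, and projective space is not a countable union of proper closed subsets. This gives (1). A unit of $S$ equal to $1$ at $t=0$ is a unit of $\C[[t,z]]$, so its logarithm has no negative powers of $z$. This gives (2). In (3), all sufficiently negative Laurent coefficients have zero Taylor series.
\end{proof}

\begin{definition}
A deformation is \emph{framed with time $X$}, where $X=(X_i)\in\T\otimes\fm$, if $Y=e^{X_i}h_i$ at each pole, with $h_i\in G(S)$.
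\end{definition}

Since the times commute, this is equivalent to
\begin{equation}\label{framed}
h_i\cdot(\al+\Up)=\al_0+\n_0X_i+d_\De X_i,\qquad h_i|_{t=0}=1,
\end{equation}
where $\n_0$ differentiates in $z$ only. Thus a framed deformation shifts the exponents by the eigenvalues of $X$. The shifted exponents may coalesce in any way.

The following is the usual dressing construction; compare \cite{SW}.

\begin{proposition}\label{dress}
Let $X\in\T\otimes\fm$. There are a unique $G$-valued power series $Y_X$ in $t$, whose coefficients are rational with poles among the $x_i$, and unique $h_i\in G(\C[[t,z_i]])$ such that
\[
Y_X=e^{X_i}h_i\ \text{ for all } i,\qquad Y_X|_{t=0}=1,\qquad Y_X|_{x_0}=1.
\]
The form $\al_X+\Up_X=Y_X^{-1}\cdot\al_0$ is flat and has bounded poles.
\end{proposition}
\begin{proof}
Let $\mathcal R$ be the space of rational functions with poles among the $x_i$ that vanish at $x_0$. Partial fractions give
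\begin{equation}\label{pf}
\prod_i\fg(F_i)=(\fg\otimes\mathcal R)\oplus\prod_i\fg(\fo_i).
\end{equation}
Given a solution modulo $\fm^j$, lift it arbitrarily. The error modulo $\fm^{j+1}$ lies in $\prod_i\fg(F_i)\otimes\fm^j/\fm^{j+1}$, and by \eqref{pf} it can be corrected in exactly one way. The bound on the poles follows from \eqref{framed}.
\end{proof}

\section{The Differential Ideal}\label{ideal}
Let $\varsigma$ be the projection onto the first summand of \eqref{pf}. On $\T\times\prod_iG(\fo_i)$, with coordinates $(X_i,h_i)$, define
\[
\Up^0=\varsigma\bigl((\Ad(h_i^{-1})\,dX_i)_i\bigr),\qquad
\Theta_i=h_i^{-1}dh_i+\Ad(h_i^{-1})\,dX_i-\Up^0.
\]
Here $d$ does not act on $z$. We always restrict $X$ to a finite-dimensional subspace of $\T$, so each coefficient of $\Theta_i$ is a polynomial one-form in finitely many variables. Let $\I$ be the ideal generated by these coefficients.

By \eqref{framed}, the pair $(X,h)$ of Proposition~\ref{dress} satisfies $\Theta_i=0$ and $\Up_X=\Up^0$. If $\al_X=a\,dz$, flatness gives the isomonodromy equation
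\begin{equation}\label{lax}
d_\De a=\pd_z\Up^0+[a,\Up^0].
\end{equation}

\begin{theorem}\label{main}
Let $\n_0$ be a meromorphic $G$-connection as above, and choose $r_i\le\infty$ bounding its adjoint slopes at $x_i$.
\begin{enumerate}
\item For any toral structures, $d\I\subset\I$. The formal solution $\al_X$ converges if and only if $X$ converges and takes values in $\T^c$. In that case $d+\al_X+\Up_X$ is an integrable deformation.
\item Suppose that $\n_0$ is nonresonant up to level $r_i$ at each $x_i$, and take the canonical toral structures. Then every integrable deformation whose fibers have adjoint slopes at most $r_i$ at $x_i$ is equivalent to $d+\al_X+\Up_X$ for a unique holomorphic germ $X\colon(\De,0)\to(\T^c,0)$.
\item Suppose that at some $x_i$ we have $r_i\ge1$, and that $\n_0$ has no adjoint slope in $(0,r_i)$. If nonresonance up to level $r_i$ fails there, then the conclusion of (2) fails for every choice of toral structures.
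\end{enumerate}
\end{theorem}

In (2) one may take $r_i=\infty$, and then nothing is assumed about the deformation. We prove the theorem in the next two sections.

\begin{rmk}
Suppose that $G=\GL_n$ and that $\n_0$ contains a regular stratum of slope $r_i$ at each $x_i$, as in \cite{BS}. For $0<k\le r_i$, the algebra $\fg_{<k}$ is a Cartan subalgebra. So $\n_0$ is nonresonant up to level $r_i$, and by (b) of Section~\ref{res}, all times of level at most $r_i$ converge. These are the times of \cite[Lemma 4.1]{BS}. If $\hg_i$ takes $\n_0$ to its normalized formal type, \eqref{framed} says that $\hg_ih_i$ gives a good framing in the sense of \cite[Definition 4.4]{BS}. The constant terms of the $\Theta_i$, together with \eqref{lax}, yield the equations of \cite[Theorem 4.12]{BS}. Thus part (1) produces the leaf through $\n_0$ of \cite[Theorem 5.1]{BS}.
\end{rmk}

\begin{corollary}\label{curves}
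Let $C\to\De$ be a holomorphic family of compact Riemann surfaces, with disjoint sections $x_i$ and fiber coordinates $z_i$ vanishing on them. Let $\n_0$ be a meromorphic connection on a $G$-bundle over $C_0$ with poles among the $x_i$. Suppose that it has adjoint slopes at most $r_i$ and is nonresonant up to level $r_i$ at each $x_i$. Then the flat meromorphic extensions of $\n_0$ to $C$ with poles on the sections and the same bounds on the slopes, taken up to meromorphic isomorphisms that are the identity on $C_0$, correspond bijectively to holomorphic germs $(\De,0)\to(\T^c,0)$.
\end{corollary}
\begin{proof}
Away from the sections, the flat bundle is determined by $\n_0$. An extension therefore amounts to an integrable deformation of the germ of $\n_0$ at each pole. The proofs below apply to germs: the only global step is the construction of $Y$ in Proposition~\ref{suff}, which can be carried out on the $z_i$-line.
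\end{proof}

\section{Integrability}\label{conv}

\begin{proposition}\label{suff}
If $X\colon(\De,0)\to(\T^c,0)$ is holomorphic, then $Y_X$ converges off the poles, and $d+\al_X+\Up_X$ is an integrable deformation.
\end{proposition}
\begin{proof}
By pulling back, we may assume that $X=\sum_at_aX_a$, where $X_a$ is a convergent time of level $k_a$ at one pole, and $k_1\ge\dots\ge k_p$. We will replace each $X_a$ by a smooth function and then solve a $\db$-problem.

Write $z^NX_a=\sum_{j\ge0}f_jz^j$, with $|f_j|\le C^{j+1}(j+1)^{j/k_a}$. Let $\chi$ be a smooth function equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For small $\ep<1/2C$, put
\[
\tilde X_a=z^{-N}\sum_jf_jz^j\,\chi\bigl((j+1)^{1/k_a}|z|/\ep\bigr).
\]
Any fixed derivative of the $j$th term of the sum is bounded by $2^{-j}$ times a polynomial in $j$. So $z^N\tilde X_a$ is smooth, is supported near the pole, and has Taylor series $z^NX_a$. Only terms with $j+1\ge(\ep/2|z|)^{k_a}$ contribute to $\db\tilde X_a$. Hence there is $c>0$ such that $\db\tilde X_a$ and each of its derivatives are $O(\exp(-c|z|^{-k_a}))$.

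Conjugation by a truncation of $\hg$ makes $\tilde X_a$ of size $O(|z|^{-k_a})$. So $e^{s\tilde X_a}$ and each of its derivatives are bounded by $\exp(C'|s||z|^{-k_a})$ times a power of $|z|$. Put $E_a=e^{t_a\tilde X_a}\cdots e^{t_p\tilde X_p}$, $E_{p+1}=1$ and $E=E_1$. Then
\[
\omega:=E^{-1}\db E=\sum_a\Ad(E_{a+1}^{-1})\int_0^{t_a}\Ad(e^{-s\tilde X_a})\,\db\tilde X_a\,ds.
\]
The $a$th term is conjugated only by factors of level at most $k_a$. For small $t$, the form $\omega$ therefore extends smoothly to $\proj$ and vanishes to infinite order at the poles. It is holomorphic in $t$ and vanishes at $t=0$.

Consider the map $v\mapsto(\db e^v)e^{-v}$ on $\fg$-valued functions of class $C^{1,1/2}$ with $v(x_0)=0$. Its derivative at $0$ is $\db$, which is invertible on $\proj$. The implicit function theorem gives $u\colon\proj\to G$, holomorphic in $t$, with $\db u+\omega u=0$, $u(x_0)=1$ and $u|_{t=0}=1$. By elliptic regularity $u$ is smooth, and its Taylor series $h_i$ at $x_i$ does not involve $\bar z$.

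Now $Y=Eu$ is holomorphic off the poles. Its Taylor coefficients in $t$ have moderate growth, so they are rational, and its expansion at $x_i$ is $e^{X_i}h_i$. Hence $Y=Y_X$. Finally, $Y^{-1}\cdot\al_0$ is meromorphic by Lemma~\ref{bounded}(3).
\end{proof}

\begin{proposition}\label{nec}
Let $\al(t)$ be a holomorphic family of convergent connections. Suppose that $h\cdot\al=\al_0+\n_0X$ as connections in $z$, where $X\in\T\otimes\fm$, $h\in G(S)$ and $h|_{t=0}=1$. Then $X$ converges and takes values in $\T^c$. Moreover, $X$ is determined by $\al$, independently of the toral structure.
\end{proposition}
\begin{proof}
A power series that converges on every line through $0$ converges, so we may assume that $p=1$. We ramify as needed.

Decompose $\bar F^n=\bigoplus V_{q,\mu}$ according to the exponents $q$ of $\n_0$ and the weights $\mu$ of $\fs$. On $V_{q,\mu}$, the connection $\al_0+\n_0X$ has the exponent $q+\mu(X)$. Fix $k$, and let $b\in\C[[t]]$ range over the coefficients of $z^{-k}$ in these exponents. Let $\pi_b$ be the projector onto the sum of the $V_{q,\mu}$ with coefficient $b$. Since $X(0)=0$, the component of $X$ in $\T_k$ is
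\begin{equation}\label{time}
z^{-k}\sum_b\bigl(b(t)-b(0)\bigr)\pi_b.
\end{equation}

The decomposition by exponents over $\C((t))((z))$ is canonical. So each $b$ lies in $K$, and hence converges, and $h^{-1}\pi_bh$ is a sum of the projectors in Corollary~\ref{circle}. Its coefficients are holomorphic on a common punctured disk and lie in $\C[[t]]$, so they are holomorphic on the whole disk. By the maximum principle, the Gevrey bounds on a circle $|t|=\rho$ hold at $t=0$, where $h^{-1}\pi_bh=\pi_b$. Thus $\pi_b$ is $k$-Gevrey. Both $b$ and $\pi_b$ are determined by $\al$, so all the assertions follow from \eqref{time}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part (1)]
It remains to show that $d\I\subset\I$. Modulo $\I$, each coefficient of $d\Theta_i$ is a two-form in the $dX$ alone. There is a formal solution of $\Theta_i=0$ in all the times through every point $(X^0,h^0)$: apply the factorization of Proposition~\ref{dress} to $\Ad(h^0)^{-1}(X-X^0)$, and multiply the resulting $h$ on the left by $h^0$. So this two-form vanishes at every point.
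\end{proof}

\section{Turning points}\label{turning}
We now show that nonresonance forces a framing to exist. Until Proposition~\ref{onedim} is proved, $\De$ is a disk, $K$ is the fraction field of $\C\{t\}$, and $d+A\,dz/z+\Omega\,dt$ is an integrable deformation of a germ.

\begin{lemma}\label{prep}
After ramifying $z$ and $t$, subtracting the differential of a central polynomial in $z^{-1}$, and applying a gauge transformation in $G(\C\{t\}[z^{\pm1}])$, we have \eqref{nf} over $K$ with $\hg\in G(K[[z]])$ and with $Q$ valued in $[\fg,\fg]$. Let $k\geq0$ be the degree of $Q$. Then $z^kA$ and $z^k\Omega$ are holomorphic, and so is $Q_k$ if $k>0$. For each $c$ in the center of $\fl$, the series $\Ad(\hg^{-1})c$ is horizontal in both variables.
\end{lemma}
\begin{proof}
The central component of $Q$ is the polar part of a primitive of the central component of $\al$. It is holomorphic in $t$, and we subtract its differential.

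The affine Grassmannian of $G$ is ind-projective, and the translates by $G(\C[z^{\pm1}])$ of its big cell $\ker(G[z^{-1}]\to G)$ form an open cover \cite[\S\S1.2, 2.3]{Zh}. A $K$-point therefore extends over the discrete valuation ring $\C\{t\}$, and the extension lies in one translate. This means that
\[
G(K((z)))=G(K[[z]])\,G(\C\{t\}[z^{\pm1}]).
\]
So we may arrange that $\hg\in G(K[[z]])$. Then $z^kA$ is holomorphic. If $k>0$, the entries of $-kQ_k$ are the eigenvalues of its value at $z=0$, so they are bounded.

In the gauge $\hg$, write the coefficient of $dt$ as $\pd_tQ+B$. Flatness gives
\begin{equation}\label{flatnf}
z\pd_zB+[z\pd_zQ+\Lambda,B]=\pd_t\Lambda.
\end{equation}
On the root spaces outside $\fl$, the operator on the left has positive slopes, so it is injective. On $z^j\fl(K)$ it is $j+\ad\Lambda$, which is injective for $j\ne0$. Hence $B\in\fl(K)$, and the remaining assertions follow.
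\end{proof}

Suppose that $k>0$. Write $A=z^{-k}(\beta(t)+O(z))$ and
\[
Q_k=t^m(c+O(t)),\qquad c\ne0,\quad m\ge0.
\]
Then $c$ is central in $\fl$. Put $\hat c=\Ad(\hg^{-1})c\in\fg(K[[z]])$. If $c_j$ are the distinct eigenvalues of $c$, then $\hat c=\sum c_je_j$, where each $e_j$ is the canonical projector for a set of exponents.

\begin{lemma}\label{rotate}
If $\n_0$ is nonresonant up to level $k$, then near $t=0$ the coefficients of $\hat c$ are holomorphic and $\hat c$ is uniformly $k$-Gevrey.
\end{lemma}
\begin{proof}
If $m=0$, group the eigenvalues of $\beta(t)$ by their values at $t=0$. We can make $\beta$ block diagonal holomorphically in $t$, and Lemma~\ref{split} applies with $A^0=z^{-k}\beta$.

Assume that $m>0$. We will show that $\hat c$ converges. Since $\beta(0)$ is nilpotent, $\n_0$ has slopes less than $k$, and $M_k$ is its ordinary monodromy $M$. For small $t\neq0$, the matrix $\beta(t)$ is diagonalizable with eigenvalues $-kt^m(c_j+O(t))$. Lemma~\ref{split} applies on a punctured disk and produces the $e_j$ there.

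Choose a coset $\Phi$ of $\frac\pi2\Z$ in $\mathbb R$ such that the numbers $\gamma_j=\operatorname{Im}(c_je^{i\varphi})$ are distinct for each $\varphi\in\Phi$. Fix a small $\rho>0$. For $\varphi\in\Phi$ and $\tau\in\mathbb R$, put
\[
t=\rho e^{i\tau},\qquad\theta=(m\tau-\varphi)/k.
\]
Condition \eqref{sumdir} holds, so $\hat c$ has a sum $c_{\varphi,\tau}$ in the direction $\theta$ on the fiber over $t$. This sum is $\fg$-valued, horizontal and semisimple, with eigenvalues $c_j$. We view it as an endomorphism of the space $V$ of horizontal vectors on the universal cover of $\{z\ne0\}\times\De$.

We claim that $c_{\varphi,\tau}$ does not depend on $\tau$. For $y\in V$, let
\[
\lambda_\pm(y,\tau)=\limsup_{s\to0^+}\ s^k\log\bigl|y(se^{i(\theta\pm\pi/2k)},t)\bigr|.
\]
Both rays lie in the sector of summation. A nonzero $y$ in the $c_j$-eigenspace satisfies $z^{k+1}\pd_zy=-(\beta_j+o(1))y$ in a suitable frame, where $\beta_j$ is diagonal with entries $-kt^m(c_j+O(t))$. Hence
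\[
\lambda_\pm(y,\tau)=\rho^m(\mp\gamma_j+O(\rho)).
\]
The projectors are bounded, so for general $y$ the value $\lambda_\pm$ is the maximum over the components of $y$. Let $2\kappa$ be the least distance between the $\gamma_j$. For small $\rho$, the $c_j$-eigenspace is
\[
\{y\mid\lambda_+(y,\tau)<\rho^m(\kappa-\gamma_j),\ \ \lambda_-(y,\tau)<\rho^m(\kappa+\gamma_j)\},
\]
and no $y$ gives equality in either inequality. Since $A$ and $\Omega$ are $O(z^{-k})$, Gronwall's inequality shows that $\lambda_\pm(y,\tau)$ is continuous in $\tau$. The eigenspaces are therefore constant, which proves the claim.

Write $c_\varphi$ for $c_{\varphi,\tau}$. Increasing $\tau$ by $2\pi k$ fixes $t$ and increases $\theta$ by $2\pi m$. So $c_\varphi$ is fixed by $M^m$, and $c_\varphi\in\fn_k$. Semisimple elements of the nilpotent algebra $\fn_k$ are central in it. Hence $c_\varphi-c_{\varphi+\pi/2}$ is semisimple. Its eigenvalues are constant, and it tends to zero as $z\to0$ in the overlap of the two sectors. So it is zero.

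All the $c_\varphi$ thus coincide. They define a single-valued section, holomorphic for $z\neq0$, which is asymptotic to $\hat c$ in every direction when $|t|=\rho$. Its negative Laurent coefficients vanish on this circle, and hence identically. So it is holomorphic, with Taylor series $\hat c$.
\end{proof}

\begin{proposition}\label{onedim}
Suppose that the fibers have adjoint slopes at most $r$ and that $\n_0$ is nonresonant up to level $r$. After ramifying $z$ and $t$, we have $Y=e^Xh$ with $h\in G(S)$ and $X\in\bigoplus_{k>0}z^{-k}\fs\otimes\fm$, where $\fs$ is the canonical toral structure.
\end{proposition}
\begin{proof}
We prove by induction on $\dim G$ that this holds with some commutative space of semisimple elements of $\fa$ in place of $\fs$. If $r>0$, that suffices because $\fa$ is nilpotent. If $r=0$, the proof gives $X$ central in $\fg$.

A gauge transformation $g\in G(S)$ replaces $Y$ by $(g|_{t=0})Yg^{-1}$. Adding a central $dq$ multiplies $Y$ by $\exp(q-q|_{t=0})$. Neither operation affects the assertion, so we may apply Lemma~\ref{prep}. The resulting $k$ is the largest adjoint slope of a general fiber, so $k\le r$. If $k=0$, then $\Omega$ and $Y$ are holomorphic and we are done.

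Let $k>0$. The centralizer $H$ of $c$ is a proper Levi subgroup, with Lie algebra $\fh$. By Lemma~\ref{rotate}, $\hat c(0,0)$ is defined, and it lies in the closed orbit $\Ad(G)c$. Choose a holomorphic map $\sigma$ from a neighborhood of this point in $\fg$ to $G$, with $\Ad(\sigma(x))x=c$ for $x$ in the orbit. The norm of $\hat c-\hat c(0,0)$ in $\G$ is small when $\ep$ and $\De$ are small. So $\sigma(\hat c)$ is a uniformly $k$-Gevrey gauge transformation. After applying it, $c$ is horizontal, so $A$ and $\Omega$ take values in $\fh$.

If $m>0$, the leading coefficient $\beta(0)$ is nilpotent. If $m=0$, then $\beta(0)+kc$ is nilpotent. In both cases $\ad\beta(0)$ is nilpotent on $\fh$. By Lemma~\ref{nilp}(2), a further $k$-Gevrey gauge transformation in $H$ makes $A$ convergent. Then $\Omega$ is uniformly $k$-Gevrey and satisfies $z\pd_z\Omega+[A,\Omega]=\pd_tA$, so it converges by Lemma~\ref{nilp}(1).

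We now have an integrable deformation of an $H$-connection with adjoint slopes at most $k$. Its central fiber is nonresonant up to level $k$ by (c) of Section~\ref{res}. The inductive hypothesis completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part (2)]
Let $\De$ have any dimension, and work at one pole. Ramify so that $\fs$ is diagonal in a basis $v_j$ of $F^n$, and let $P_j$ be the corresponding rank one projectors. On each line $\ell$ through $0$, Proposition~\ref{onedim} gives $Y|_\ell=e^{X_\ell}h_\ell$. So $Y^{-1}P_jY$ has bounded poles on every line, and its entries lie in $S$ by Lemma~\ref{bounded}(1).

The image of this projector is a rank one projective module over the factorial ring $S$, so it is free. Choose a generator $u_j$ equal to $v_j$ at $t=0$, and define $h\in\GL_n(S)$ by $hu_j=v_j$. Then $Yh^{-1}$ is diagonal and equals $1$ at $t=0$. Take its logarithm and absorb the nonnegative powers of $z$ into $h$. We obtain $Y=e^Xh$, where $X$ is diagonal and its entries involve only negative powers of $z$.

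By Lemma~\ref{bounded}(2), such an $X$ is unique. Hence $X|_\ell=X_\ell$ for every $\ell$. So the coefficients of $X$ lie in $\fs$, and $X$ has bounded poles by Lemma~\ref{bounded}(1). Since $Y$ is defined before ramification and $\fs$ is Galois-stable, uniqueness also shows that $X$ is Galois-invariant. Thus $X\in\T\otimes\fm$ and $h=e^{-X}Y\in G(S)$, so the deformation is framed.

By Proposition~\ref{nec}, $X$ is a holomorphic map to $\T^c$. By Proposition~\ref{suff}, $Y_X^{-1}Y$ is holomorphic off the poles. It has bounded poles, so it is meromorphic by Lemma~\ref{bounded}(3), and it is the required equivalence. Uniqueness of $X$ follows from Lemma~\ref{bounded}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part (3)]
By (b) of Section~\ref{res}, $\fa$ is not nilpotent and its elements are $1$-Gevrey. Suppose that they are defined over $\C((w))$, where $w^e=z$. The eigenvectors of the Galois group span $\fa$, and the bracket of two of them is an eigenvector or zero. By Jacobson's form of Engel's theorem \cite[Chapter II, \S2]{Ja}, one of them is not $\ad$-nilpotent. Its semisimple part $\xi$ is a noncentral eigenvector. Choose an eigenvector $\eta\neq0$ in $[\xi,\fa]$, and $1\le j,l\le e$ such that $w^{-j}\xi$ and $w^{-l}\eta$ lie in $\fg(F)$.

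Put $x=t/w$. For $\nu\in\C$, define $\Psi_\nu(x)\in G(F[[t]])$ by
\[
\Psi_\nu^{-1}\pd_t\Psi_\nu=jt^{j-1}w^{-j}\xi+\nu\,lt^{l-1}w^{-l}\eta,\qquad\Psi_\nu(0)=1.
\]
As $\xi$ and $\eta$ are horizontal, $\Psi_\nu^{-1}\cdot\al_0=\al_0+\xi\,d(x^j)+\nu\eta\,d(x^l)$.

Replace $w^{-j}\xi$ and $w^{-l}\eta$ by smooth extensions of level $1$, as in Proposition~\ref{suff}, and solve the same equation to get $E$. Then $E^{\pm1}$ is bounded by $e^{C|t|/|z|}$ times a power of $|z|$, so $E^{-1}\db E$ vanishes to infinite order at the pole for small $t$. The rest of that proof gives an integrable deformation with transport $Y=\Psi_\nu h$, where $h\in G(\C[[t,z]])$. In the gauge \eqref{nf}, $\xi$ and $\eta$ are constant. So the adjoint slopes are at most $\max(1,r_i)=r_i$ at $x_i$, and they are unchanged at the other poles.

Suppose that one toral structure $\fs$ frames all these deformations. Taking $\nu=0$ and using the last assertion of Proposition~\ref{nec}, we find that $\xi\in\fs$. Then $\Ad(\Psi_\nu^{-1})\xi$ has bounded poles, so it is a polynomial in $x$ with coefficients in $\fa$, for every $\nu$. These coefficients are polynomials in $\nu$, so the degree is bounded independently of $\nu$. Differentiate at $\nu=0$, and project to an eigenspace of $\ad\xi$, with eigenvalue $\lambda\ne0$, in which $\eta$ has a nonzero component. It follows that
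\[
e^{-\lambda x^j}\int_0^xe^{\lambda s^j}s^{l-1}\,ds
\]
is a polynomial. This is false, because the integral has a nonzero limit along a ray on which $\lambda x^j\to-\infty$.
\end{proof}

\section{Examples}\label{examples}
In this section $G=\GL_2$, and the poles are $0$ and $\infty$. The first example shows that $\T^c$ can depend transcendentally on the connection. Let
\[
\al_0=\begin{pmatrix}dq&dz/z\\0&0\end{pmatrix},\qquad q=\frac1z+sz.
\]
The canonical toral structure at $0$ contains $\xi=\left(\begin{smallmatrix}1&y\\0&0\end{smallmatrix}\right)$, where $y$ is the formal solution of $dy+y\,dq=dz/z$. By Lemma~\ref{nilp}(1), the time $z^{-2}\xi$ is convergent exactly when $y$ converges. The solution $e^{-q}\int_0^ze^q\,dz/z$ is asymptotic to $y$ on a sector of opening $3\pi$. So $y$ converges exactly when the residue $\sum_js^j/(j!)^2$ of $e^q\,dz/z$ vanishes. Thus there is an extra isomonodromic flow of level $2$ precisely at the zeros of a Bessel function.

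We now return to \eqref{kummer}, with $B=\operatorname{diag}(0,b)$ and $b\notin\Z$. Let $\xi$ be a matrix with distinct eigenvalues, and let $\vartheta$ and $b-\vartheta$ be the diagonal entries of $B$ in an eigenbasis of $\xi$. Every $\vartheta\in\C$ occurs. For $t\ne0$, the formal monodromy of $\n_t$ at $0$ has the eigenvalue $e^{-2\pi i\vartheta}$.

\begin{proposition}\label{counter}\mbox{}
\begin{enumerate}
\item On the space of connections $d+(A_0+A_1/z)\,dz/z$, no ideal of holomorphic forms has exactly the integrable deformations as its integral manifolds.
\item If $b=j/N$ with $0<j<N$, no integrable deformation of $d+B\,dz/z$ over a finite-dimensional base induces all its integrable deformations of slope at most $1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $b$ irrational, so that $\n_0$ is nonresonant up to level $\infty$. By Theorem~\ref{main}(2), every integrable deformation of $\n_0$ has formal monodromy with eigenvalues $1$ and $e^{-2\pi ib}$. So \eqref{kummer} is not integrable near $t=0$ if $\vartheta\notin\Z\cup(b+\Z)$. It is integrable near every $t\ne0$, and a holomorphic form that vanishes on the family for $t\ne0$ vanishes on all of it. This proves (1).

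For (2), pull back $d+(\xi x-B)\,dx/x$ along $x=t^N/z$, and apply the gauge transformation $t^{-NB}$. The result is
\[
d+B\frac{dz}z+\Ad(t^{-NB})\xi\;d\Bigl(\frac{t^N}z\Bigr).
\]
This is holomorphic in $t$ because $j<N$. So it is an integrable deformation of $d+B\,dz/z$ for every $\xi$, and $e^{-2\pi i\vartheta}$ takes uncountably many values.

On the other hand, consider any one integrable deformation and an irreducible analytic germ $Z$ in its base. Take \eqref{nf} over the function field of $Z$. Equation \eqref{flatnf} holds for every derivation of this field, and it shows that the eigenvalues of $\Lambda$ are constant. The normal form specializes away from a proper subgerm of $Z$. By induction on $\dim Z$, the formal monodromies of the fibers near the origin have only countably many eigenvalues.
\end{proof}

\end{document}
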